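\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rim}{\operatorname{rim}}
\newcommand{\dfn}[1]{\textbf{#1}}

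\begin{document}

\title{Maslov numbers of Lagrangian fillings and smooth knot types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of Maslov numbers of orientable exact Lagrangian fillings of all Legendrian representatives of a smooth knot type. This set is always finite, it can consist of any single even number, and its intersection with any bounded interval can be prescribed. Thus there are fillable knot types with no Maslov-$0$ filling, and the conditions of Maslov-$m$ fillability for different $m$ are independent. We also find a Maslov-$0$ fillable knot type with no fillable representative that is the $(-1)$-closure of a positive braid. These results answer two questions raised by Hughes and Ma. In the other direction, we show that the Maslov class of a filling depends only on its smooth isotopy class rel boundary, and that it vanishes for every filling of a fibered strongly quasipositive knot.
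\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection*{Scientific context}
Which smooth knot types have a Legendrian representative that bounds an orientable exact Lagrangian surface in the $4$-ball? This is Problem 1.68 of \cite{K3}. Positive knots do \cite{HS}, and they are the only alternating knots that do \cite{CNS}. Most of the methods for constructing and distinguishing such surfaces assume that the Maslov class vanishes. Legendrian weaves \cite{CZ} and the cluster theory of braid varieties \cite{CGGLSS} assume more, namely that the boundary is the $(-1)$-closure of a positive braid.

Hughes and Ma \cite{HM} recently extended the cluster-theoretic picture to fillings of double twist knots with nonzero Maslov number, and asked which knot types admit a filling with a given Maslov number $m$ \cite[Question 1.6]{HM}. Their evidence suggested that, at the level of smooth knot types, the assumptions above might cost nothing. They left open whether every fillable knot type has a Maslov-$0$ filling, and whether every fillable knot type has a fillable representative that is a $(-1)$-closure.

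A negative answer has to control all fillings, decomposable or not, of all Legendrian representatives at once. The usual smooth obstructions to fillability, quasipositivity and sharpness of the HOMFLY bound, do not see the Maslov number. Graded Legendrian invariants do see it, but they change from one representative to another.

\subsection*{Main results}
Throughout, a \dfn{filling} is an embedded, oriented, exact Lagrangian filling. Its Maslov number $m(L)\in2\Z_{\geq0}$ generates the image of its Maslov class $\mu_L:H_1(L)\to\Z$. We define the \dfn{Maslov spectrum} of a knot type $K$ to be
\[
\SM(K)=\{m(L)\mid L\text{ is a filling of some Legendrian representative of }K\}.
\]

\begin{theorem}\label{thm: main}\leavevmode
\begin{enumerate}
\item For every even $m\geq0$ there is a knot type $K$ with $\SM(K)=\{m\}$.
\item For every $N\geq 0$ and every set $S$ of even integers in $[0,N]$, there is a fillable knot type $K$ of slice genus one with $\SM(K)\cap[0,N]=S$.
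\end{enumerate}
\end{theorem}

In particular, the Hughes--Ma question has a different answer for each $m$, and no implication holds among any finite number of these conditions. The examples are explicit. For instance, the $(-36)$-twisted positive Whitehead double of the connected sum of seven left-handed trefoils has spectrum $\{2,6,10,14\}$.

The question on braid closures has a negative answer even when a Maslov-$0$ filling exists.

\begin{theorem}\label{thm: braids}
There is a knot type $K$ with $0\in\SM(K)$ such that no max-tb Legendrian representative of $K$ is the $(-1)$-closure of a positive braid.
\end{theorem}

\subsubsection*{Reading the Maslov number from a front}
Our control over arbitrary fillings comes from the following result. For a normal ruling $\rho$, let $j(\rho)$ be the number of switches minus the number of right cusps, and let $m(\rho)$ be the greatest common divisor of the degrees of the switches.

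\begin{theorem}\label{thm: ruling}
If $L$ is a filling of a Legendrian knot $\La$, then every front of $\La$ has an oriented normal ruling $\rho$ with $j(\rho)=\tb(\La)$ and $m(\rho)=m(L)$.
\end{theorem}

\begin{corollary}\label{cor: finite}
Every element of $\SM(K)$ is at most the arc index of $K$. In particular, $\SM(K)$ is finite.
\end{corollary}

This bound is sharp up to an additive constant, since the twist knots of \cite{HM} with arc index $2d+5$ have Maslov-$2d$ fillings. Theorem~\ref{thm: ruling} builds on the ruling decomposition of Henry and Rutherford \cite{HR} and on the tori that Gao and Rutherford \cite{GR} associate to fillings.

\begin{remark}
The knots in Theorem~\ref{thm: main} are built from satellites of uniformly thick knots. Etnyre and V\'ertesi \cite{EV} used uniform thickness to classify Legendrian satellites, including Whitehead doubles. We do not classify the representatives of our knots. Instead, we lift an unknown representative to the universal cover of a companion torus and re-embed it until it becomes a trefoil, where all gradings are known. The fronts in part (2) are modeled on the knots of Lipshitz and Ng \cite{LN}, which have fillings with two different Maslov numbers \cite[Proposition 2.8]{HM}.
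\end{remark}

\subsubsection*{Smooth topology and the Maslov class}
In contrast with Theorem~\ref{thm: main}, smooth topology does constrain the Maslov class.

\begin{theorem}\label{thm: smooth}\leavevmode
\begin{enumerate}
\item A compactly supported smooth isotopy between two fillings of a Legendrian knot identifies their Maslov classes.
\item If $K$ is fibered and its slice genus equals its Seifert genus, then $\SM(K)\subseteq\{0\}$.
\end{enumerate}
\end{theorem}

Part (2) covers all fibered strongly quasipositive knots, so for these knots the expectation of \cite{HM} is correct. The proof perturbs a filling to a symplectic surface in two ways and compares the results through a symplectic sum \cite{Gompf}. The use of such sums and their rim tori to study surfaces goes back to Fintushel and Stern \cite{FS}. For alternating knots we obtain a converse.

\begin{corollary}\label{cor: alternating}
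An alternating knot type has a filling with nonzero Maslov number if and only if it is positive and not fibered.
\end{corollary}

We do not list the Maslov-$m$ fillable knot types for any fixed $m$. Also, the spectra in Theorem~\ref{thm: main}(2) contain additional numbers larger than $N$, which we have not been able to remove in general.

\begin{question}
Is every finite subset of $2\Z_{\geq0}$ equal to $\SM(K)$ for some knot type $K$?
\end{question}

\subsection*{Organization}
Section~\ref{sec: background} reviews fillings, rulings and satellites. Section~\ref{sec: rulings} proves Theorem~\ref{thm: ruling} and Corollary~\ref{cor: finite}. In Section~\ref{sec: knots} we construct our knots and prove Theorems~\ref{thm: main} and~\ref{thm: braids}. Section~\ref{sec: smooth} proves Theorem~\ref{thm: smooth} and Corollary~\ref{cor: alternating}.

\section{Geometric background}\label{sec: background}

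\subsection{Fillings and pinch moves}\label{ssec: pinch}
If a Legendrian knot $\La$ has a filling of genus $g$, then $g$ is its slice genus, $\rot(\La)=0$, and $\tb(\La)=2g-1$ is maximal in the knot type \cite{Chantraine}. A knot with $\rot=0$ has a $\Z$-valued Maslov potential $p$. For a strand $u$ lying above a strand $l$ of the front, we call
\[
\delta(u,l)=p(u)-p(l)-1
\]
the \dfn{defect} of the pair.

A \dfn{pinch} replaces two adjacent, oppositely oriented strands by two facing cusps. A sequence of pinches and Legendrian isotopies from $\La$ to a split union of max-tb unknots defines a filling \cite{EHK}. By \cite[Theorem 2.6]{HM}, its Maslov number is the greatest common divisor of the defects of the pinched pairs. Here $p$ is carried along the sequence, and each defect is read modulo the earlier ones.

We write $U$ for the max-tb unknot. The \dfn{$n$-copy} of a front consists of $n$ copies of it, shifted slightly in the $z$-direction. We will use repeatedly that the $2$-copy of a Legendrian arc, closed at one end by a cusp, can be retracted along the arc by a Legendrian isotopy.

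\subsection{Normal rulings}
Consider a generic front of a Legendrian link in $J^1\R=\R^3$ or in $J^1S^1$. A \dfn{normal ruling} pairs the strands over each generic value of $x$, subject to the following rules. The two strands at a cusp are paired with each other, and the two strands at a crossing are not. At a crossing, the pairing either follows the strands or turns two corners, in which case the crossing is a \dfn{switch}. Near a switch, the vertical intervals spanned by the two pairs involved must be disjoint or nested.

The ruling is \dfn{oriented} if paired strands have opposite orientations. From now on, \dfn{ruling} means oriented normal ruling. For a knot with $\rot=0$, let $m(\rho)\geq 0$ be the greatest common divisor of the defects of all paired strands. A defect vanishes at a cusp and changes by plus or minus the degree at a switch, so in $\R^3$ this agrees with the definition in the introduction.

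In $\R^3$, the pairs trace out disks called \dfn{eyes}. Joining the eyes by bands at the switches gives an oriented surface of Euler characteristic $-j(\rho)$ whose boundary is the link. For a knot, $j(\rho)$ is therefore odd and at least $-1$.

\begin{theorem}\label{thm: ruling-facts}\leavevmode
\begin{enumerate}
\item For a knot in $\R^3$ with $\rot=0$, the number of rulings with given $j$ and $m$ is a Legendrian isotopy invariant \cite{CP}.
\item For a link in $\R^3$ or $J^1S^1$, the number of rulings with given $j$ depends only on the oriented smooth isotopy class and on $\tb$ \cite{Rut06,Rut11}.
\item A knot in $\R^3$ that has a ruling has $\rot=0$ \cite{Sab05}.
\end{enumerate}
\end{theorem}

Part (1) is the invariance of the $k$-graded ruling polynomials for all even $k\geq 0$, since $\rho$ is $k$-graded exactly when $k$ divides $m(\rho)$. Part (2) holds because the count is determined by the HOMFLY polynomial and $\tb$.

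\subsection{Legendrian satellites}
For a Legendrian knot $\La\subset\R^3$ and a Legendrian knot $Q\subset J^1S^1$, the satellite $S(\La,Q)$ is the image of $Q$ in a standard neighborhood of $\La$. We take $S^1=\R/\Z$. If $Q$ has $n$ strands over $x=0$, a front of $S(\La,Q)$ is obtained by inserting the cut-open front of $Q$ into the $n$-copy of $\La$, at a place where $\La$ runs to the right \cite{NT}.

All of our patterns $Q$ are null-homologous, so they lift to knots $\widetilde Q\subset J^1\R$. Given strands $u,l$ of $Q$ over the same point of $S^1$, let $w(u,l)\in\Z$ be the difference of the $x$-coordinates of their lifts to $\widetilde Q$. The construction in part (1) of the next lemma is standard; see \cite{NT,NR}.

\begin{lemma}\label{lem: satellite}
Let $Q\subset J^1S^1$ be a null-homologous Legendrian knot with $\rot(Q)=0$.
\begin{enumerate}
\item A ruling $\rho$ of $Q$ induces a ruling $\rho_\La$ of $S(\La,Q)$ with $j(\rho_\La)=j(\rho)$ and
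\[
m(\rho_\La)=\gcd\{\delta(u,l)-2\rot(\La)\,w(u,l)\mid u,l\text{ paired by }\rho\}.
\]
\item A ruling of $\widetilde Q$ induces a ruling of $S(\La,Q)$ with the same $j$ and $m$.
\item If $d\geq1$ divides $w(u,l)$ for all pairs of $\rho$, then the image $Q_d$ of $\widetilde Q$ in $J^1(\R/d\Z)$ has a ruling with the same $j$ as $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pair the $n$ copies of $\La$ as $\rho$ pairs the strands over $x=0$. Near each cusp of $\La$, two paired copies cross once. Switch at this crossing, where the two eyes are vertically disjoint, and make no other switches outside the pattern. If $\La$ has $k$ right cusps, then each pair of copies contributes $2k$ switches and $2k$ right cusps, so $j$ is unchanged.

A Maslov potential drops by $2\rot(\La)$ along each copy of $\La$. On the pattern, the potential of the satellite is therefore $p_Q-2\rot(\La)\lfloor\tilde x\rfloor$, where $\tilde x$ is the $x$-coordinate on $\widetilde Q$. Outside the pattern, every defect is zero or equals a defect over $x=0$. The formula follows.

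(2) Project the pairing of $\widetilde Q$ to $Q$. The new crossings involve strands with $w\neq0$, which are not paired, and we do not switch there. This gives a ruling of $Q$ with the same switches and defects, and with $w=0$ on all pairs. Now apply (1).

(3) By hypothesis, paired strands lift to strands of $Q_d$ over the same point. So do the two strands at a switch, since they are paired in turn with a common strand. Hence $\rho$ lifts with the same switches and cusps.
\end{proof}

For $a\geq1$, let $T_a$ be the negative torus knot $T(a+1,-(2a+1))$. Its max-tb representatives have rotation numbers exactly $\pm a$ \cite{EH01}. The max-tb representatives of a connected sum are the connected sums of max-tb representatives of the summands \cite{EH03}. Thus, for
\[
J=T_{a_1}\#\cdots\#T_{a_n},
\]
the values of $2|\rot|$ on max-tb representatives form the set
\[
\SR(J)=\{\,2|\pm a_1\pm\cdots\pm a_n|\,\}.
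\]
We call such a knot type $J$ \dfn{admissible} if $n\geq7$. By \cite{EH05}, connected sums of negative torus knots are \dfn{uniformly thick}: every solid torus representing $J$ can be thickened to a standard neighborhood of a max-tb representative.

\begin{lemma}\label{lem: thick}
Let $\La$ be a max-tb representative of an admissible $J$, and let $P$ be a null-homologous pattern. Every Legendrian knot with the same smooth type and $\tb$ as $S(\La,P)$ has the form $S(\La',Q)$, where $\La'$ is a max-tb representative of $J$ and $Q$ is smoothly isotopic to $P$ as a knot with contact framing.
\end{lemma}

\begin{proof}
A smooth isotopy carries the standard neighborhood of $\La$ to a solid torus containing the given knot. Thicken this torus to a standard neighborhood of a max-tb knot $\La'$. Since $\tb(\La')=\tb(\La)$, the identifications of the two neighborhoods with $J^1S^1$ use the same framing of $J$. The resulting pattern $Q$ is therefore smoothly isotopic to $P$. A null-homologous pattern has the same $\tb$ as any of its satellites, so the contact framings of $P$ and $Q$ agree.
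\end{proof}

\section{Augmentations and rulings from fillings}\label{sec: rulings}

In this section we prove Theorem~\ref{thm: ruling}. The grading of the Chekanov--Eliashberg DGA gives a $\C^*$-action on the $2$-graded augmentation variety, and we will identify both $m(L)$ and $m(\rho)$ with the order of a stabilizer.

Fix a filling $L$ of $\La$ of genus $g$. By Theorem~\ref{thm: ruling-facts}(1), we may work with a nearly plat front, say with $c$ right cusps. The DGA of its resolution is generated by the crossings and by the right cusps, which have degree $1$. Let $n_0$ and $n_1$ be the numbers of generators of even and odd degree. A $2$-graded augmentation sends the base point variable to $-1$ \cite{Leverson}, so the $2$-graded augmentations over $\C$ form an affine variety $V\subseteq\C^{n_0}$. We let $\lambda\in\C^*$ act on $V$ by
\[
(\lambda\cdot\epsilon)(q)=\lambda^{|q|}\epsilon(q).
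\]

\subsection{The ruling decomposition}
An augmentation $\epsilon\in V$ determines an acyclic, strictly triangular differential $d_x$ on the span of the strands over each generic $x$. Up to sign, its entries are $\epsilon(a_{ul})$, where $a_{ul}$ counts half-disks to the left of $x$ that end on the strands $u$ and $l$ \cite{Sivek,HR}. The element $a_{ul}$ has degree $\delta(u,l)$.

After a unipotent triangular change of basis, $d_x$ takes the Barannikov normal form $d_xf_u=\pi_{ul}f_l$ for some pairing of the strands. The pairing and the \dfn{pivots} $\pi_{ul}\in\C^*$ are independent of this change of basis. As $x$ varies, the pairings form a ruling. Let $V_\rho$ be the set of augmentations with ruling $\rho$, and let $\pi$ be the map on $V_\rho$ that records all pivots for all $x$.

A crossing that is not a switch is a \dfn{return} if the two eyes are interlaced just before it, and a \dfn{departure} otherwise. Let $r(\rho)$ be the number of returns of even degree.

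\begin{proposition}\label{prop: strata}\leavevmode
\begin{enumerate}
\item The set $V_\rho$ is constructible and irreducible, of dimension $j(\rho)+1+r(\rho)$.
\item Every nonempty fiber of $\pi$ is irreducible of dimension $r(\rho)$.
\item DGA homotopic augmentations have the same ruling and the same pivots.
\item The action of $\lambda$ preserves $V_\rho$ and multiplies $\pi_{ul}$ by $\lambda^{\delta(u,l)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 3.4]{HR}; see \cite{Su} for a treatment by normal forms. Part (2) follows from the same analysis, which we recall. At a crossing $q$ of strands $k$ and $k+1$, the basis vectors $(e_k,e_{k+1})$ are replaced by $(e_{k+1},e_k+ve_{k+1})$, where $v=\pm\epsilon(q)$. Suppose that $q$ has even degree. If the eyes are interlaced before $q$, then every $v$ gives a return and leaves the pivots unchanged. Otherwise, a single value $v_0$, determined by $d_x$, gives a departure. Every other value gives a switch, at which two pivots are multiplied by $\pm(v-v_0)^{\pm1}$. The equations at the right cusps involve only pivots. A fiber of $\pi$ is therefore freely parametrized by the values of $\epsilon$ at the even returns.

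For (3), apply a DGA homotopy $h$ to the relations $\partial a_{ul}=\sum_k\pm a_{uk}a_{kl}$. The result says that the unipotent matrix with entries $\pm h(a_{ul})$ conjugates one differential $d_x$ to the other. For (4), the action replaces $d_x$ by $\lambda^{-1}$ times its conjugate under the diagonal matrix $\lambda^{\pm p}$.
\end{proof}

Put $\psi(t)=(-1)^tt$.

\begin{lemma}\label{lem: plat}
We have $2r(\rho)=n_0-c-j(\rho)$. Moreover, $\sum_q\psi(|q|)=-c$, where $q$ runs over all generators.
\end{lemma}

\begin{proof}
Following \cite{HR}, count the pairs of eyes over $x$ that are either disjoint and oppositely oriented, or nested and equally oriented. This count increases by one at an even return, decreases by one at an even departure, and is otherwise constant. It has the same value at both ends of the plat, where all eyes are disjoint. Hence there are $r(\rho)$ even departures. The remaining even crossings are the $j(\rho)+c$ switches, which gives the first formula.

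Next, consider the sum of $\psi(p(u)-p(l))$ over all pairs of strands $u$ above $l$ at $x$. It drops by $2\psi(|q|)$ at a crossing $q$. At either end of the plat it equals $-c$, because each cusp contributes $-1$ and two different cusps contribute $2\psi(t)+\psi(t+1)+\psi(t-1)=0$ for some $t$. Thus the crossings contribute $0$ to $\sum_q\psi(|q|)$, and the right cusps contribute $-c$.
\end{proof}

\subsection{Augmentations induced by a filling}
Fix a spin structure on $L$ and let $\T=\Hom(H_1(L),\C^*)\cong(\C^*)^{2g}$. We use the following results of Gao and Rutherford, which allow any even Maslov number.

\begin{theorem}[{\cite[Proposition 2.6 and Section 3]{GR}}]\label{thm: GR}
The filling induces an algebraic map $\T\to V$, $\eta\mapsto\epsilon_\eta$. Distinct local systems give augmentations that are not DGA homotopic, and $H^*\Hom_+(\epsilon_\eta,\epsilon_\eta)\cong H^*(L;\C)$ as $\Z/2$-graded vector spaces.
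\end{theorem}

The index formula shows that a rigid disk contributing to $\epsilon_\eta(q)$ has boundary of Maslov index $|q|$, for a suitable sign convention. Therefore
\begin{equation}\label{eq: equivariance}
\lambda\cdot\epsilon_\eta=\epsilon_{\lambda^{\mu_L}\eta}.
\end{equation}

The linearized cochain complex at $\epsilon$ consists of maps $d^0:\C^{n_0}\to\C^{n_1}$ and $d^1:\C^{n_1}\to\C^{n_0}$. Denote their ranks by $a$ and $b$. The cohomology of a $\Z/2$-graded complex determines only $a+b$, so we use duality to find $b-a$. The resulting identity is a case of \cite[Conjecture 19]{NRSS}. The point count that follows from that conjecture was proved in \cite{GH}.

\begin{lemma}\label{lem: ranks}
At every $\epsilon=\epsilon_\eta$ we have $a+b=n_0-2g$ and $b-a=1-c$.
\end{lemma}

\begin{proof}
Let $(E,d)$ be a $\Z/2$-graded complex with a basis whose elements carry integer degrees lifting the grading. Set
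\[
\kappa(E)=\rk(d|_{E^{\mathrm{even}}})-\rk(d|_{E^{\mathrm{odd}}})+\sum_e\psi(\deg e),
\]
where $e$ runs over the basis. This is unchanged by adding an acyclic pair of generators in degrees $k$ and $k+1$.

We recall the separated $2$-copy from \cite{Sab06} and \cite[Section 5]{NRSSZ}. The complex $\Hom_-=\Hom_-(\epsilon,\epsilon)$ is the linearized cochain complex, with $q$ placed in degree $|q|+1$. It is a subcomplex of $\Hom_+$, which has two more generators: a cocycle of degree $0$, and a generator of degree $1$. Push a perturbed copy of $\La$ far up in the $z$-direction and put $\epsilon$ on both copies. The mixed chords generate a complex $E$ with an exact sequence
\[
0\longrightarrow\Hom_+\longrightarrow E\longrightarrow D\longrightarrow0,
\]
where $D$ is dual to $\Hom_-$ and the generator dual to $q$ has degree $-|q|$.

A horizontal translation of the upper copy removes all mixed chords. It changes the $\Z$-graded DGA of the link by a stable tame isomorphism that respects the components at the ends of each chord. Accordingly, $E$ changes by isomorphisms that preserve the list of degrees, and by adding or removing acyclic pairs in consecutive degrees. So $E$ is acyclic and $\kappa(E)=0$.

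By Theorem~\ref{thm: GR}, the cohomology of $\Hom_+$ has dimension $1$ in even degree and $2g$ in odd degree. The connecting map is an isomorphism, so the cohomology of $D$ has dimension $2g$ in even degree and $1$ in odd degree. This gives $a+b=n_0-2g$.

Since $\sum_q(-1)^{|q|}=\tb(\La)$, Lemma~\ref{lem: plat} gives
\[
\kappa(D)=b-a+c,\qquad\kappa(\Hom_-)=b-a+c-\tb(\La).
\]
The complexes $\Hom_\pm$ have cohomology of the same total dimension, so the differential of $\Hom_+$ has rank one more than that of $\Hom_-$. The increase occurs on the odd part, since the new even generator is a cocycle. Hence $\kappa(\Hom_+)=\kappa(\Hom_-)-2$. Finally, the connecting map adds $2g$ to the rank on $E^{\mathrm{even}}$ and $1$ to the rank on $E^{\mathrm{odd}}$. Altogether,
\[
0=\kappa(E)=\kappa(D)+\kappa(\Hom_+)+2g-1=2(b-a+c-1).\qedhere
\]
\end{proof}

\subsection{Comparing stabilizers}

\begin{proof}[Proof of Theorem~\ref{thm: ruling}]
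Choose $\rho$ so that the constructible set $\T^\circ=\{\eta\mid\epsilon_\eta\in V_\rho\}$ is dense in $\T$. Write $j=j(\rho)$ and $r=r(\rho)$.

The values of a DGA homotopy on the odd generators can be chosen freely. Together with the initial augmentation, they determine the final one, by induction on the lengths of the chords \cite[Lemma 5]{NRSS}. Thus the homotopy class $O_\eta$ of $\epsilon_\eta$ is the image of a polynomial map $\C^{n_1}\to V$ that depends algebraically on $\eta$. The derivative of this map at $0$ is $\pm d^1$, so $\dim O_\eta\geq b$.

For $\eta\in\T^\circ$, the classes $O_\eta$ lie in $V_\rho$ by Proposition~\ref{prop: strata}(3), and they are disjoint by Theorem~\ref{thm: GR}. Hence $\dim V_\rho\geq2g+b$. On the other hand, $V_\rho$ is irreducible, and the tangent space to $V$ at $\epsilon_\eta$ lies in $\ker d^0$. Hence $\dim V_\rho\leq n_0-a=2g+b$. By Proposition~\ref{prop: strata}(1), we conclude that
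\[
b-r=j+1-2g.
\]
Lemma~\ref{lem: ranks} gives $2b=n_0-2g+1-c$. Subtracting the first formula of Lemma~\ref{lem: plat}, we obtain
\[
2(b-r)=j+1-2g.
\]
It follows that $b=r$ and $j=2g-1=\tb(\La)$.

For $\eta\in\T^\circ$, the class $O_\eta$ is now a constructible subset of full dimension in an irreducible fiber of $\pi$. Two such subsets of the same fiber must meet, so the map $\eta\mapsto\pi(\epsilon_\eta)$ is injective on $\T^\circ$. By \eqref{eq: equivariance} and Proposition~\ref{prop: strata}(4), the set $\T^\circ$ is $\C^*$-invariant and this map is equivariant. It therefore preserves stabilizers. The stabilizer of $\eta$ is $\{\lambda\mid\lambda^{m(L)}=1\}$, and that of $\pi(\epsilon_\eta)$ is $\{\lambda\mid\lambda^{m(\rho)}=1\}$. Thus $m(L)=m(\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: finite}]
A grid diagram of $K$ determines Legendrian representatives of $K$ and of its mirror, and its size is minus the sum of their Thurston--Bennequin numbers. By \cite[Theorem 7]{DP}, every such pair of representatives comes from a grid diagram. Hence a max-tb representative of $K$ has a grid diagram whose size is the arc index $\alpha$. The associated front has at most $2\alpha$ cusps. If $\rot=0$, any two values of the Maslov potential differ by at most $\alpha$. So $m(\rho)\leq\alpha$ for every ruling, and Theorem~\ref{thm: ruling} applies.
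\end{proof}

\section{Knot types with prescribed Maslov numbers}\label{sec: knots}

We first construct two families of fronts, together with their fillings. We then count their rulings, and show that the smooth knot type forces the gradings of the relevant ones.

\subsection{Two families of fronts}\label{ssec: fronts}
A \dfn{long front} for a Legendrian knot $\La$ is a tangle with one left and one right endpoint whose closure is $\La$. Long fronts concatenate under connected sum. Number strands from the top, let $\sigma_i$ be a crossing of strands $i$ and $i+1$, and write $\langle\,\cdot\,\rangle$ for the plat closure of a word read from left to right.

Let $B_{12}(\La)$ be a box that contains the $2$-copy of a long front for $\La$, attached to strands $1,2$ and lying above all other strands. Define $B_{56}(\La)$ in the same way on strands $5,6$, below all other strands. On four and six strands respectively, set
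\begin{align*}
W(\La_1)&=\big\langle\sigma_2^2\;B_{12}(\La_1)\;\sigma_2\big\rangle,\\
G(\La_1,\La_2)&=\big\langle\sigma_4\;B_{56}(\La_2)\;\sigma_2\sigma_4\sigma_3^2\sigma_2\sigma_4\;B_{12}(\La_1)\;\sigma_2\big\rangle.
\end{align*}
The knot $W(\La_1)$ is the $\tb(\La_1)$-twisted positive Whitehead double of $\La_1$. In particular, $W(U)=\langle\sigma_2^3\rangle$ is the max-tb right-handed trefoil, all of whose crossings have degree $0$.

Pinch the two strands of each box and retract the resulting fingers. Each of the outer crossings $\sigma_2$ and $\sigma_4$ then lies in a Reidemeister I loop, which we remove. This turns $G$ into
\[
\langle\sigma_2\sigma_4\sigma_3^2\sigma_2\sigma_4\rangle=U_1\cup U_0\cup U_2,
\]
the $3$-copy of $U$, listed from top to bottom. The box containing $\La_i$ is a band from $U_i$ to $U_0$, and $U_0$ is oriented oppositely to $U_1$ and $U_2$. In the same way, $W$ turns into $\langle\sigma_2^2\rangle=U_1\cup U_0$. These two links have $\tb=-1$ and $\tb=0$, so $G$ and $W$ are knots with $\tb=1$.

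From now on, $\La_1$ and $\La_2$ are max-tb representatives of admissible knot types $J_1$ and $J_2$. The smooth types of the two knots depend only on the $J_i$, and we denote them by $W(J_1)$ and $G(J_1,J_2)$. Rotating the front plane by $180^\circ$ exchanges the two boxes of $G$. This rotation preserves unoriented knot types, $\tb$, $|\rot|$, and the numbers $j$ and $m$ of rulings, and each $J_i$ is invertible. So the indices $1$ and $2$ play symmetric roles.

\begin{lemma}\label{lem: fillings}
The knot $W(\La_1)$ has a filling with Maslov number $2|\rot(\La_1)|$. The knot $G(\La_1,\La_2)$ has fillings with Maslov numbers $2|\rot(\La_1)|$ and $2|\rot(\La_2)|$.
\end{lemma}

\begin{proof}
Pinch the boxes as above. These pinches have defect $0$, since the two strands of a box are joined by a single cusp of $U_i$. Now follow the upper strand of $U_1$ to the right in the original front. It passes through the box, where its potential drops by $2\rot(\La_1)$, and then down through one cusp, where it becomes the upper strand of $U_0$. The upper strands of $U_1$ and $U_0$ therefore have defect $2\rot(\La_1)$.

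Pinch these two strands. The link $U_1\cup U_0$ becomes the capped $2$-copy of an arc, which retracts to a small max-tb unknot split from $U_2$. By Section~\ref{ssec: pinch}, the resulting filling has Maslov number $2|\rot(\La_1)|$. The remaining case is symmetric.
\end{proof}

\begin{lemma}\label{lem: patterns}\leavevmode
\begin{enumerate}
\item There is a null-homologous pattern $P$ with $W(\La)\cong S(\La,P)$ for every Legendrian knot $\La$. Its lift $\widetilde P$ is a max-tb unknot lying over an open interval of length $2$.
\item There is a null-homologous pattern $P'$ with $G(\La_1,\La_2)\cong S(\La_2,P')$ and $\widetilde{P'}\cong W(\La_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the box of $W$, leaving two pairs of free ends. Extend the left pair to the right edge of the diagram and the right pair to the left edge, over the top of the rest of the front, so that the two pairs cross each other once. Identifying the edges gives $P$. The satellite $S(\La,P)$ is $W(\La)$ with one Reidemeister I loop added to the long front in the box. The pattern $P'$ is obtained in the same way from the lower box of $G$.

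Each pattern meets the edge in two oppositely oriented strands. Cutting there leaves two arcs, each with both ends on the same edge, and the lift places these arcs in adjacent fundamental domains. The lift is thus the connected sum of the two components of the link obtained by pinching the box. These components are $U$ and $U$ in (1). In (2) they are $U_2$ and $\langle\sigma_2^2B_{12}(\La_1)\sigma_2\rangle=W(\La_1)$.
\end{proof}

\subsection{Counting rulings}

\begin{proposition}\label{prop: count}\leavevmode
\begin{enumerate}
\item Every representative of $W(J_1)$ with $\tb=1$ has exactly one ruling with $j=1$ and none with $j=3$.
\item Every representative of $G(J_1,J_2)$ with $\tb=1$ has exactly two rulings with $j=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm: ruling-facts}(2), it suffices to count rulings of the fronts above. Take each long front to be a concatenation of long fronts of max-tb torus knots $T_a$. This divides each box into at least seven \emph{compartments}, bounded by vertical \emph{walls} that meet two strands.

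\emph{Step 1: the two strands of a box are paired with each other at all of its walls or at none.} Rulings that pair them at a given wall correspond to rulings of the front pinched at that wall. Pinching at a second wall of the same box adds a split max-tb unknot, which does not change the number of rulings. So every ruling that pairs them at the first wall also pairs them at the second. We call the box \emph{paired} or \emph{unpaired} accordingly.

\emph{Step 2: a ruling with an unpaired box has $j\geq4$.} Define the contribution of a compartment to be its number of switches minus its number of right cusps. In a paired box, closing a compartment with two cusps gives a ruling of a knot. That ruling has $j\geq-1$, so the contribution is at least $0$.

In an unpaired box, the two ruling paths entering a compartment are paired with strands outside the box. Those strands have no cusps or crossings over the box, so both paths continue to the next wall. All other paths in the compartment form eyes, say $k$ of them. Consider the graph whose vertices are these $k$ eyes and the two through paths, and whose edges are the switches.

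Each component of this graph covers a union of arcs of the tangle. If the graph were disconnected, each of the two arcs would be covered by its own component, containing one through path. Closing up this path with its partner would give a ruling of a max-tb representative of $T_a$. That knot has $\rot\neq0$, contradicting Theorem~\ref{thm: ruling-facts}(3). So the graph is connected, there are at least $k+1$ switches, and the contribution is at least $1$. There are at most three right cusps outside the boxes, so $j\geq7-3$.

\emph{Step 3: rulings with all boxes paired.} These correspond to rulings of the pinched front, with $j$ lowered by one for each box. The link $U_1\cup U_0=\langle\sigma_2^2\rangle$ has two rulings, with $j=-2$ and $j=0$. This proves (1).

For (2), we count rulings of $U_1\cup U_0\cup U_2$ with $j=-1$. A ruling is a union of rulings of sublinks whose surfaces are connected, and every such union is a ruling. A connected surface with three boundary components has $j\geq1$, and the only ruling of $U$ has $j=-1$. So we need a two-component sublink and a ruling of it with $j=0$. Each such sublink has the front $\langle\sigma_2^2\rangle$, and the ruling must switch at both crossings. This is an oriented ruling exactly when the two copies are oppositely oriented, that is, for $U_1\cup U_0$ and $U_0\cup U_2$.
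\end{proof}

\subsection{Gradings on an arbitrary representative}

\begin{proposition}\label{prop: rigid}\leavevmode
\begin{enumerate}
\item Every representative of $W(J_1)$ with $\tb=1$ has a ruling with $j=1$ and $m\in\SR(J_1)$.
\item For $i=1,2$, every representative of $G(J_1,J_2)$ with $\tb=1$ has a ruling with $j=1$ and $m\in\SR(J_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemmas~\ref{lem: thick} and~\ref{lem: patterns}, the representative is $S(\La',Q)$, where $\La'$ is a max-tb representative of $J_1$ and $Q$ has the framed smooth type of $P$. The ruling of $U_1\cup U_0$ with $j=0$ gives a ruling of $P$ with $j=1$. By Theorem~\ref{thm: ruling-facts}(2), the pattern $Q$ also has a ruling $\rho$ with $j=1$.

We claim that all defects of $\rho$ vanish. The knot $S(U,Q)$ has the smooth type and $\tb$ of $S(U,P)=W(U)$. It is therefore the unique max-tb right-handed trefoil \cite{EH01}. In particular $\rot(Q)=0$, and every ruling of $S(U,Q)$ has $m=0$. The claim follows from Lemma~\ref{lem: satellite}(1).

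Next, we claim that the numbers $w(u,l)$ of the pairs of $\rho$ have greatest common divisor $1$. Otherwise some $d\geq2$ divides all of them, and $Q_d$ has a ruling with $j=1$ by Lemma~\ref{lem: satellite}(3). The framed isotopy from $Q$ to $P$ lifts to the cover, so $P_d$ has such a ruling as well. But Lemma~\ref{lem: patterns}(1) shows that the front of $P_d$ is a copy of the front of the unknot $\widetilde P$, whose only ruling has $j=-1$. This proves the claim.

Lemma~\ref{lem: satellite}(1) now gives $m(\rho_{\La'})=2|\rot(\La')|\in\SR(J_1)$.

(2) By symmetry, we may take $i=1$. By Lemmas~\ref{lem: thick} and~\ref{lem: patterns}, the representative is $S(\La',Q)$, where $\La'$ represents $J_2$ and $Q$ has the framed smooth type of $P'$. Then $\widetilde Q$ has the framed smooth type of $\widetilde{P'}$, so it is a representative of $W(J_1)$ with $\tb=1$. Apply part (1) to $\widetilde Q$, and then Lemma~\ref{lem: satellite}(2).
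\end{proof}

\begin{theorem}\label{thm: spectra}
Let $J_1$ and $J_2$ be admissible. Then $\SM(W(J_1))=\SR(J_1)$. If $\SR(J_1)$ and $\SR(J_2)$ are disjoint, then $\SM(G(J_1,J_2))=\SR(J_1)\cup\SR(J_2)$.
\end{theorem}

\begin{proof}
All the listed values occur, by Lemma~\ref{lem: fillings}. Conversely, a fillable representative has maximal $\tb$, which is $1$. By Theorem~\ref{thm: ruling}, the Maslov number of any of its fillings is $m(\rho)$ for a ruling with $j=1$. In the case of $G$, the two rulings given by Proposition~\ref{prop: rigid} are distinct because $\SR(J_1)\cap\SR(J_2)=\emptyset$. In both cases, Proposition~\ref{prop: count} shows that there are no rulings with $j=1$ other than those of Proposition~\ref{prop: rigid}.
\end{proof}

\subsection{Choosing the companions}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
(1) For $m=0$, take the unknot. For $m=2k>0$, let $J_1$ be the sum of seven copies of $T_k$, and let $J_2$ be the sum of $T_k$ and six copies of $T_{105k}$. Then $\SR(J_1)=\{m,3m,5m,7m\}$, and each element of $\SR(J_2)$ has the form $m|1+105t|$ with $t\in\Z$. So any element of $\SR(J_1)$ and any element of $\SR(J_2)$ have greatest common divisor $m$.

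The knot type $K=W(J_1)\#W(J_2)$ is fillable, since both summands are. A fillable representative has $\tb=3$ and is a connected sum of two representatives with $\tb=1$. Draw it by joining a right cusp of one front to a left cusp of the other. Its rulings are then the pairs $(\rho_1,\rho_2)$ of rulings of the summands, with
\[
j=j(\rho_1)+j(\rho_2)+1,\qquad m=\gcd(m(\rho_1),m(\rho_2)).
\]
By Proposition~\ref{prop: count}(1), the value $j=3$ occurs only when each $\rho_i$ is the unique ruling with $j=1$. By Proposition~\ref{prop: rigid}(1), we then have $m(\rho_i)\in\SR(J_i)$. Theorem~\ref{thm: ruling} gives $\SM(K)=\{m\}$.

(2) Fix $e\in\{0,1\}$. List the integers $t\equiv e\pmod2$ with $2t\in S$. Pad the list with integers larger than $N$ of the same parity to obtain $t_1,\dots,t_k$ with $k\geq6$. Put $A=N+1$ and define positive integers
\[
a_i=A+\frac{t_i-e}{2}\quad(1\leq i\leq k),\qquad a_0=a_1+\dots+a_k+e-2A.
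\]
Consider a sum $a_0\pm a_1\pm\dots\pm a_k$, and let $I\subseteq\{1,\dots,k\}$ be the set of indices with a plus sign. The sum equals
\[
e+2A(|I|-1)+\sum_{i\in I}(t_i-e).
\]
This is $t_i$ when $I=\{i\}$, and it has absolute value larger than $N$ otherwise. It is always congruent to $e$ modulo $2$.

Thus $J_{e+1}=T_{a_0}\#\cdots\#T_{a_k}$ is admissible, $\SR(J_{e+1})\subset2e+4\Z$, and
\[
\SR(J_{e+1})\cap[0,N]=S\cap(2e+4\Z).
\]
By Theorem~\ref{thm: spectra}, the knot type $G(J_1,J_2)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: braids}]
Take $K=G(J_1,J_2)$ as in the preceding proof, with $0\in S$. By Proposition~\ref{prop: rigid}(2), every max-tb representative of $K$ has a ruling with $m\equiv2\pmod4$.

The standard front of the $(-1)$-closure of a positive braid has a Maslov potential equal to $1$ on the upper strands and $0$ on the lower strands. Its crossings therefore have degrees in $\{-1,0,1\}$. The switches of a ruling have even degree, so every ruling of this front has $m=0$. The theorem follows from Theorem~\ref{thm: ruling-facts}(1).
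\end{proof}

\section{Smooth constraints on the Maslov class}\label{sec: smooth}

In this section we express the Maslov class of a filling as a difference of canonical classes on a closed $4$-manifold. Cohomology has real coefficients, and Heegaard Floer homology has coefficients in $\F=\Z/2$. We use the following analogue of Taubes' theorem for the mixed invariant $\Phi$ of \cite{OS06}.

\begin{theorem}[{\cite[Theorem 1.1]{OS04}}]\label{thm: OS}
Let $(M,\Omega)$ be a closed symplectic $4$-manifold with $b_2^+>1$ and canonical $\mathrm{Spin}^c$ structure $\fk$. Then $\Phi_{M,\fk}=\pm1$. If $\Phi_{M,\fs}\neq0$ and $c_1(\fs)\cup[\Omega]=c_1(\fk)\cup[\Omega]$, then $\fs=\fk$.
\end{theorem}

\subsection{A symplectic sum}
Let $L$ be a filling of genus $g\geq2$ of a representative $\La$ of $K$. Attach a Weinstein handle to the $4$-ball along $\La$. The result $(X,\omega)$ is simply connected, has $c_1=0$ because $\rot(\La)=0$, and has boundary $Y=S^3_{2g-2}(K)$. The filling and the core of the handle form a closed Lagrangian surface $\Sigma$ with $\Sigma^2=2g-2$. We regard $\mu_L$ as an element of $H^1(\Sigma)$. By \cite{LM,EH02}, we can extend $\omega$ over a closed symplectic manifold $\overline X=X\cup_YC$ with $b_2^+(C)>0$.

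Let $Z$ be the blow-up of $\C P^1\times\C P^1$ at $6g+2$ points on a smooth curve of bidegree $(2,g+1)$. The proper transform of this curve has genus $g$ and square $2-2g$. Fix a gluing map, and let $M$ be the sum of $\overline X$ and $Z$ along $\Sigma$ and this curve. Then
\[
M=X'\cup_YC,
\]
where $X'$ is the sum of $X$ and $Z$. Since the curve has negative square, $b_2^+(X')>0$.

Call a symplectic form $\omega_1$ on the oriented manifold $\overline X$ \dfn{adapted} if it is positive on $\Sigma$. By \cite{Gompf}, an adapted form induces a symplectic form $\Omega_1$ on $M$ that agrees with $\omega_1$ outside the interior of a tubular neighborhood $\nu$ of $\Sigma$. Let $\fk(\omega_1)$ be its canonical $\mathrm{Spin}^c$ structure. Let
\[
\rim:H^1(\Sigma)\longrightarrow H^1(\partial\nu)\longrightarrow H^2(M)
\]
be the pullback followed by the Mayer--Vietoris map.

\begin{lemma}\label{lem: rim}
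For $e\in H^1(\Sigma)$ and any adapted form $\omega_1$, we have $\rim(e)|_C=0$ and $\rim(e)\cup[\Omega_1]=0$. If $\rim(e)|_{X'}=0$, then $e=0$.
\end{lemma}

\begin{proof}
The class $\rim(e)$ is supported near $\partial\nu$. Its product with $[\Omega_1]$ is $\pm\int_{\partial\nu}e\wedge\omega_1$, which vanishes because both forms extend to closed forms on $\nu$. Finally, $X$ and $Z$ are simply connected and the two surfaces have nonzero square, so their complements have $H^1=0$. The Mayer--Vietoris map of $X'$ is therefore injective, and so is the pullback.
\end{proof}

Given two adapted forms $\omega_1$ and $\omega_2$, choose tame almost complex structures that preserve $T\Sigma$. Along $\Sigma$, both complex tangent bundles are identified with the sum of $T\Sigma$ and the normal bundle, canonically up to homotopy. The difference of their first Chern classes thus lifts to a class $\Delta(\omega_1,\omega_2)\in H^2(\overline X,\Sigma)$.

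After scaling and isotopy, the symplectic neighborhood theorem makes $\omega_1$ and $\omega_2$ agree near $\Sigma$. The two sums can then be performed so that $\Omega_1=\Omega_2$ on the neck and on the part of $M$ that comes from $Z$. Consequently,
\begin{equation}\label{eq: difference}
c_1(\fk(\omega_1))-c_1(\fk(\omega_2))=\iota\big(\Delta(\omega_1,\omega_2)\big),
\end{equation}
where $\iota:H^2(\overline X,\Sigma)=H^2(\overline X,\nu)\to H^2(M)$ is extension by zero. Note that $\iota$ takes the coboundary of $e\in H^1(\Sigma)$ to $\rim(e)$.

\subsection{Two perturbations of a Lagrangian}
Fix a metric compatible with $\omega$. Along $\Sigma$, let $\phi$ be the sum of the area forms of the oriented tangent and normal planes. It is self-dual, and it is orthogonal to $\omega$ because $\Sigma$ is Lagrangian.

There is a closed $2$-form on $\nu$ that equals $\phi$ at the points of $\Sigma$. Since $\Sigma^2\neq0$, the map $H^2_c(\operatorname{int}\nu)\to H^2(\nu)$ is onto. We can therefore modify this form away from $\Sigma$ to obtain a closed form $\beta$ supported in $\nu$. For small $t>0$, the forms
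\[
\omega_+=\omega+t\beta,\qquad\omega_-=-\omega+t\beta
\]
are adapted. Write $\fk_\pm=\fk(\omega_\pm)$.

\begin{proposition}\label{prop: maslov-rim}
Up to a universal sign, $c_1(\fk_+)-c_1(\fk_-)$ and $\rim(\mu_L)$ have the same restriction to $X'$.
\end{proposition}

\begin{proof}
The bundle of self-dual forms is $\R\omega\oplus\mathcal K$, where $\mathcal K$ consists of the real parts of $(2,0)$-forms. Over $X$, trivialize $\mathcal K$ by a complex volume form. For a Lagrangian plane $A\R^2\subset\C^2$ with $A\in U(2)$, we have
\[
\phi=\operatorname{Re}\big((\det A)^{-1}dz_1\wedge dz_2\big).
\]
Along a loop $\gamma$ in $\Sigma$, the section $\phi$ of $\mathcal K$ therefore winds $\pm\mu_L(\gamma)/2$ times.

Extend $\phi$ to a section of $\mathcal K$ of constant length near $\Sigma$. Choose a function $\theta$ with values in $[0,\pi/2]$ that equals $\pi/2$ near $\Sigma$ and is supported where $\beta-\phi$ has operator norm less than $1/2$. Let $J_\pm$ be the orthogonal almost complex structures with fundamental forms
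\[
s_\pm=\pm\cos\theta\cdot\omega+\sin\theta\cdot\phi.
\]
They agree near $\Sigma$ and preserve $T\Sigma$. For a unit vector $v$ over the support of $\theta$,
\[
\omega_\pm(v,J_\pm v)\geq\cos\theta+t(\sin\theta-\tfrac12)>0.
\]
Elsewhere $\omega_\pm(v,J_\pm v)>0$ because $t$ is small. So $J_\pm$ is tamed by $\omega_\pm$.

After normalization, $s_+$ and $s_-$ map $X$ to the two opposite hemispheres of $S^2$, and they agree on $\Sigma$, which maps to the equator. The determinant line of $J_\pm$ is the pullback of $TS^2$ under $s_\pm$. Let $F$ be a $2$-chain in $X$ with boundary in $\Sigma$. The cycle $s_+(F)-s_-(F)$ has degree equal to the winding number of $\phi$ along $\partial F$. Since $\chi(S^2)=2$, we obtain
\[
\langle\Delta(\omega_+,\omega_-),F\rangle=\pm\mu_L(\partial F).
\]
Thus $\Delta(\omega_+,\omega_-)$ restricts on $(X,\Sigma)$ to the coboundary of $\pm\mu_L$. The result follows from \eqref{eq: difference}.
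\end{proof}

The canonical $\mathrm{Spin}^c$ structures of $\omega$ and $-\omega$ on $X$ both have $c_1=0$, so they coincide. Hence $\fk_+$ and $\fk_-$ restrict to the same $\mathrm{Spin}^c$ structure $\ft$ on $Y$.

\begin{lemma}\label{lem: HF}
If $K$ is fibered of Seifert genus $g$, then $HF_{\mathrm{red}}(Y,\ft)\cong\F$.
\end{lemma}

\begin{proof}
We use the integer surgery formula and the notation of \cite{OS08}. The structure $\ft$ has label $g-1$ modulo $2g-2$. The map $v_s$ is a quasi-isomorphism for $s\geq g$, and $h_s$ is one for $s\leq-g$. So $HF^+(Y,\ft)$ is the homology of the cone of
\[
h+v:A^+_{1-g}\oplus A^+_{g-1}\longrightarrow B^+.
\]
The homology of $B^+$ is the tower $\mathcal T=\F[\mathsf U^{\pm1}]/\mathsf U\F[\mathsf U]$. The chain map $v:A^+_{g-1}\to B^+$ is onto, and its kernel has homology $\widehat{HFK}(K,g)$, which is $\F$ because $K$ is fibered. Since $v_*$ is also onto, its kernel is one-dimensional.

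We have $\tau(K)=g$, because $2g-1=\tb(\La)\leq2\tau(K)-1$ \cite{Plamenevskaya}. As $\tau\leq\nu^+$ \cite{HW}, the map $v_*$ acts on the tower in $H_*(A^+_{g-1})$ as a positive power of $\mathsf U$. It follows that $H_*(A^+_{g-1})=\mathcal T$ and $v_*=\mathsf U$. By symmetry, the same holds for $h_*$ on $H_*(A^+_{1-g})$. Therefore
\[
HF^+(Y,\ft)=\{(x,y)\in\mathcal T\oplus\mathcal T\mid\mathsf Ux=\mathsf Uy\}\cong\mathcal T\oplus\F.\qedhere
\]
\end{proof}

\subsection{Invariance and vanishing}

\begin{proof}[Proof of Theorem~\ref{thm: smooth}]
There is nothing to prove for disks. If the genus is one, take a boundary connected sum with a filling of the trefoil, inside a collar of the boundary. This preserves the hypotheses, and the new Maslov class restricts to the old one. So we may assume that $g\geq2$.

(1) Let $L'$ be the second filling. Extend the isotopy to an ambient isotopy supported in the ball, and let $\omega'$ be the pullback of $\omega$ under its final map. Then $\Sigma$ is Lagrangian for $\omega'$, with Maslov class $\mu'$ equal to the pullback of $\mu_{L'}$. Define $\omega'_\pm$ and $\fk'_\pm$ as above.

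The forms $\omega'_\pm$ and $\omega_\pm$ have the same first Chern class on $\overline X$, so $\Delta(\omega'_\pm,\omega_\pm)$ is a coboundary. By \eqref{eq: difference}, the class $c_1(\fk'_\pm)-c_1(\fk_\pm)$ lies in the image of $\rim$. Since $\Phi_{M,\fk'_\pm}\neq0$, Lemma~\ref{lem: rim} and Theorem~\ref{thm: OS} give $\fk'_\pm=\fk_\pm$. By Proposition~\ref{prop: maslov-rim}, the class $\rim(\mu'-\mu_L)$ vanishes on $X'$. Hence $\mu'=\mu_L$.

(2) The manifold $Y$ is a rational homology sphere, and both $X'$ and $C$ have $b_2^+>0$. So $Y$ is an admissible cut of $M$ in the sense of \cite{OS06}. For $\fs$ restricting to $\ft$, the invariant $\Phi_{M,\fs}$ is then obtained by applying a linear functional that depends only on $\fs|_C$ to an element of $HF_{\mathrm{red}}(Y,\ft)$ that depends only on $\fs|_{X'}$.

By Theorem~\ref{thm: OS}, the elements associated to $\fk_+|_{X'}$ and $\fk_-|_{X'}$ are both nonzero. By Lemma~\ref{lem: HF}, they are equal. Let $\fs$ be the $\mathrm{Spin}^c$ structure that agrees with $\fk_-$ on $X'$ and with $\fk_+$ on $C$. Then $\Phi_{M,\fs}\equiv\Phi_{M,\fk_+}\equiv1\pmod2$.

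Since $H^2(M)=H^2(X')\oplus H^2(C)$, Proposition~\ref{prop: maslov-rim} gives $c_1(\fk_+)-c_1(\fs)=\pm\rim(\mu_L)$. By Lemma~\ref{lem: rim}, this class has zero product with the symplectic class induced by $\omega_+$. Theorem~\ref{thm: OS} now gives $\fs=\fk_+$. So $\rim(\mu_L)=0$, and $\mu_L=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: alternating}]
A fillable alternating knot is positive \cite{CNS}, so its slice genus equals its Seifert genus. If it has a filling with nonzero Maslov number, then it is not fibered, by Theorem~\ref{thm: smooth}(2).

Conversely, a positive alternating knot has a diagram that is both positive and alternating \cite{Nakamura}. The Seifert circles of such a diagram bound the regions of one checkerboard color, so its Seifert graph is a plane bipartite graph. The blocks of this graph correspond to connected summands, and all of these summands are fillable \cite{HS}. A block with two vertices gives a torus knot $T(2,n)$. If the knot is not fibered, then some block has more than two vertices. By taking boundary connected sums, it suffices to find a filling with nonzero Maslov class for this block.

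Choose an edge $st$ on the outer face. By \cite{TT}, the block can be drawn with vertices as horizontal segments and edges as vertical segments, so that every vertex lies on an ascending path from $s$ to $t$. Following \cite{Ng}, replace the horizontal segments by eyes and the vertical segments by crossings. This gives a front for the summand with a ruling $\rho$ that switches at every crossing. Such a front has a filling $L$ \cite{HS}.

All crossings are positive, so $\rho$ is the only ruling with $j=\tb$. Theorem~\ref{thm: ruling} gives $m(L)=m(\rho)$. If $m(\rho)$ were zero, the potential of the upper strands of the eyes would increase by exactly one along each ascending edge. This is impossible, since $s$ and $t$ are joined both by a single edge and by a longer ascending path.
\end{proof}

\begin{thebibliography}{CGGLSS25}

\bibitem[CGGLSS25]{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).
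\bibitem[Cha10]{Chantraine} B. Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).
\bibitem[CNS16]{CNS} C. Cornwell, L. Ng, and S. Sivek, \emph{Obstructions to Lagrangian concordance}, Algebr. Geom. Topol. 16 (2016).
\bibitem[CP05]{CP} Yu. Chekanov and P. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005).
\bibitem[CZ22]{CZ} R. Casals and E. Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022).
\bibitem[DP13]{DP} I. Dynnikov and M. Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. 74 (2013).
\bibitem[EH01]{EH01} J. Etnyre and K. Honda, \emph{Knots and contact geometry I}, J. Symplectic Geom. 1 (2001).
\bibitem[EH02]{EH02} J. Etnyre and K. Honda, \emph{On symplectic cobordisms}, Math. Ann. 323 (2002).
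\bibitem[EH03]{EH03} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003).
\bibitem[EH05]{EH05} J. Etnyre and K. Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. 162 (2005).
\bibitem[EHK16]{EHK} T. Ekholm, K. Honda, and T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).
\bibitem[EV16]{EV} J. Etnyre and V. V\'ertesi, \emph{Legendrian satellites}, arXiv:1608.05695.
\bibitem[FS97]{FS} R. Fintushel and R. Stern, \emph{Surfaces in 4-manifolds}, Math. Res. Lett. 4 (1997).
\bibitem[GH24]{GH} M. Gorsky and F. Haiden, \emph{Counting in Calabi--Yau categories, with applications to Hall algebras and knot polynomials}, arXiv:2409.10154.
\bibitem[Gom95]{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[GR21]{GR} H. Gao and D. Rutherford, \emph{Non-fillable augmentations of twist knots}, Int. Math. Res. Not.; arXiv:2103.03951.
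\bibitem[HM26]{HM} J. Hughes and J. Ma, \emph{Cluster structures from Legendrian double twist knots: a comparative approach}, arXiv:2610.02086.
\bibitem[HR15]{HR} M. B. Henry and D. Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015).
\bibitem[HS15]{HS} K. Hayden and J. Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem[HW16]{HW} J. Hom and Z. Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. 14 (2016).
\bibitem[K3]{K3} R. \.I. Baykur, R. Kirby, and D. Ruberman (eds.), \emph{K3: A new problem list in low-dimensional topology}.
\bibitem[Lev16]{Leverson} C. Leverson, \emph{Augmentations and rulings of Legendrian knots}, J. Symplectic Geom. 14 (2016).
\bibitem[LM97]{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997).
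\bibitem[LN23]{LN} R. Lipshitz and L. Ng, \emph{Torsion in linearized contact homology for Legendrian knots}, arXiv:2308.13482.
\bibitem[Nak00]{Nakamura} T. Nakamura, \emph{Positive alternating links are positively alternating}, J. Knot Theory Ramifications 9 (2000).
\bibitem[Ng05]{Ng} L. Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. 5 (2005).
\bibitem[NR13]{NR} L. Ng and D. Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. 13 (2013).
\bibitem[NRSS17]{NRSS} L. Ng, D. Rutherford, V. Shende, and S. Sivek, \emph{The cardinality of the augmentation category of a Legendrian link}, Math. Res. Lett. 24 (2017).
\bibitem[NRSSZ20]{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020).
\bibitem[NT04]{NT} L. Ng and L. Traynor, \emph{Legendrian solid-torus links}, J. Symplectic Geom. 2 (2004).
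\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. 121 (2004).
\bibitem[OS06]{OS06} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).
\bibitem[OS08]{OS08} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).
\bibitem[Pla04]{Plamenevskaya} O. Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004).
\bibitem[Rut06]{Rut06} D. Rutherford, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link}, Int. Math. Res. Not. (2006).
\bibitem[Rut11]{Rut11} D. Rutherford, \emph{HOMFLY-PT polynomial and normal rulings of Legendrian solid torus links}, Quantum Topol. 2 (2011).
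\bibitem[Sab05]{Sab05} J. Sabloff, \emph{Augmentations and rulings of Legendrian knots}, Int. Math. Res. Not. (2005).
\bibitem[Sab06]{Sab06} J. Sabloff, \emph{Duality for Legendrian contact homology}, Geom. Topol. 10 (2006).
\bibitem[Siv11]{Sivek} S. Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. 4 (2011).
\bibitem[Su17]{Su} T. Su, \emph{Ruling polynomials and augmentations for Legendrian tangles}, arXiv:1707.04948.
\bibitem[TT86]{TT} R. Tamassia and I. Tollis, \emph{A unified approach to visibility representations of planar graphs}, Discrete Comput. Geom. 1 (1986).

\end{thebibliography}

\end{document}
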